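\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{The exact barriers and the logarithmic law of cluster synchronization in the generalized Kuramoto system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With the $m$-th harmonic coupling, Kuramoto oscillators split into $m$ clusters, but symmetry alone does not tell how many go to each. For Lorentzian frequencies and every coupling above the threshold, we determine the populations from a family of moving barriers. When the symmetric part of the initial density is a Poisson kernel, the barriers are given by one hypergeometric function, and the asymmetric part may be arbitrary. The same function predicts the populations of $N$ oscillators started from incoherence. For asymmetric initial distributions, it shows that the populations become equal only at the rate $1/\ln N$, with an explicit coefficient that oscillates in $\ln N$. For initial phases on an arc, we obtain the populations at strong coupling and the exact order of the leakage. All the results are proved analytically.
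\end{abstract}
\maketitle

\section{Introduction}

Separatrices decide the fate of a motion in many parts of physics. For a pendulum, for example, one learns whether it will swing or rotate by comparing the initial state with one special orbit, and the rest of the solution is not needed. In this paper we find the corresponding orbits in the generalized Kuramoto system and use them to count the oscillators in every cluster.

The Kuramoto model (KM) couples phase oscillators through the first harmonic of their phase differences. It passes from incoherence to partial synchrony at a critical strength $K_c$, and it serves as the basic model for chemical oscillators, Josephson arrays and biological rhythms \cite{kura,aceb}.

A higher harmonic dominates the coupling in some electrochemical and neural systems \cite{kiss,niyo}, and it produces cluster synchronization (CS). Tian, Hu and Zhong \cite{tian} explained CS by the transformation $\phi=m\theta$ to KM. They found that a periodic initial density gives $m$ equal clusters. They also argued that barriers between the clusters make CS sensitive to other initial conditions. The populations in that case depend on the asymmetric part of the density, which has required numerical integration whenever the order parameter is not already stationary \cite{skar}.

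Here we locate the barriers exactly and compute the populations, both in the continuum limit and for finite $N$. The main results are the closed form (\ref{closed}) of the barriers and the logarithmic law (\ref{logN}) for the populations.

\section{The generalized Kuramoto model and the barriers to determine CS}

The model is
\begin{equation}
\dot\theta_n=\omega_n+\frac KN\sum_{j=1}^N\sin m(\theta_j-\theta_n),\qquad m\ge2 .
\end{equation}
The frequencies and the initial phases are all drawn independently. The frequencies have the density $g(\omega)=\Delta/[\pi(\omega^2+\Delta^2)]$, and $K>K_c=2\Delta$. Put $\phi=m\theta$ as in Ref.~\cite{tian}, and rename $mt$ as $t$. Every oscillator then obeys
\begin{equation}\label{flow}
\dot\phi=\omega+{\rm Im}\big(H(t)e^{-i\phi}\big),
\end{equation}
with $H=KR_N$ and $R_N=N^{-1}\sum_je^{i\phi_j}$. KM sees only $\phi$ modulo $2\pi$, while the cluster label is carried by $\phi$ modulo $2\pi m$. Let $\mu$ be the distribution of $\phi(0)$ modulo $2\pi m$. It may be any probability measure. We call its reduction modulo $2\pi$ the \emph{symmetric part}.

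A \emph{field} means any continuous function $H$ with $|H|\le K$. We write $\Phi_t(\phi,\omega;H)\in\mathbb R$ for the solution of Eq.~(\ref{flow}) starting from $\phi$. The average over $\mu\times g$, with the field held fixed, is $\langle\cdot\rangle$, and the average over the $N$ samples is $\langle\cdot\rangle_N$. In the continuum limit the density is transported by $\Phi_t$ with $H=KR$ and $R=\langle e^{i\Phi_t}\rangle$. We use the constants
\begin{equation}
\lambda=\frac K2-\Delta,\qquad r_\infty=\sqrt{1-\frac{2\Delta}K},\qquad
\Omega=Kr_\infty,\qquad p=\frac1{r_\infty}=\frac{\Omega}{2\lambda},
\end{equation}
and we put $\omega=\Omega\sin\alpha$, $|\alpha|\le\pi/2$, in the locked band $|\omega|\le\Omega$. Unless stated otherwise, $C$ and the constants in $O(\cdot)$ depend only on $K,\Delta,m$.

Given a central phase $\Psi$, the $k$-th cluster section is
\[
S_k=(\Psi+2\pi k-\pi,\ \Psi+2\pi k+\pi]+2\pi m\mathbb Z,\qquad k=0,\dots,m-1 .
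\]
Its population $Q_k(t)$ is the fraction of the oscillators in it. The asymmetry of the initial state is measured by
\begin{equation}
U(y)=\mu\big((y-\pi,y+\pi]\big)-\frac1m .
\end{equation}
This function has period $2\pi m$ and zero mean. It vanishes identically exactly when $\mu$ is $2\pi$-periodic, which is the condition in Ref.~\cite{tian}.

\medskip\noindent\emph{The order parameter.}
We first put the known reduction of the symmetric part \cite{oa,oa2,engel,cest} into the form needed below. For any field, $Z=\langle e^{i\Phi_t}\rangle$ satisfies
\begin{equation}\label{Z}
\dot Z=-\Delta Z+\tfrac12\big[H-\bar H(Z^2+D)\big],\qquad |D(t)|\le e^{-2\Delta t},
\end{equation}
where $Z^2+D=\langle e^{2i\Phi_t}\rangle$. Moreover, $D=0$ if the symmetric part of $\mu$ is uniform or a Poisson kernel.

Indeed, $z=e^{i\phi}$ obeys
\begin{equation}\label{ric}
\dot z=i\omega z+\tfrac12(H-\bar Hz^2).
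\end{equation}
For ${\rm Im}\,\omega\ge0$ the flow of Eq.~(\ref{ric}) is a M\"obius map of the unit disc into itself, bounded and analytic in $\omega$. Averaging a power of $z$ over $g$ therefore amounts to setting $\omega=i\Delta$. Let $M$ be the flow at this value. Then $Z=\int M\,d\mu$ and $D=\int(M-Z)^2d\mu$, and the differential equation in (\ref{Z}) follows. For $|z_0|<1$,
\[
\frac d{dt}\ln\frac{|M'(z_0)|}{1-|M(z_0)|^2}=-\Delta\,\frac{1+|M(z_0)|^2}{1-|M(z_0)|^2}\le-\Delta .
\]
The image of the unit disc is a disc. Its radius is $(1-|z_0|^2)|M'(z_0)|$, where $z_0$ is the preimage of its center. So the radius is at most $e^{-\Delta t}$, which bounds $D$. For a Poisson kernel with mean $a$, including the uniform case $a=0$, we have $\int M^ld\mu=M(a)^l$, so $D=0$.

With $H=KR$, Eq.~(\ref{Z}) shows that $R$ is either always zero or never zero. In the second case it solves
\begin{equation}\label{logi}
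\dot W=\Big[\lambda-\frac K2|W|^2+u(t)\Big]W
\end{equation}
with $|u|\le\frac K2e^{-2\Delta t}$. For $u=0$ the solutions are \cite{oa}
\begin{equation}
R_a(t)=\frac{ae^{\lambda t}}{\sqrt{1+p^2|a|^2(e^{2\lambda t}-1)}},\qquad 0<|a|\le1 .
\end{equation}
Let $W$ solve Eq.~(\ref{logi}), and let $W_0\ne0$ solve it with $u=0$. Then for $t\ge s$,
\begin{equation}\label{stab}
\Big|\ln\frac{W(t)}{W_0(t)}\Big|\le2\Big|\ln\frac{W(s)}{W_0(s)}\Big|+2\int_s^t|u| .
\end{equation}
The reason is that the cubic term does not affect the imaginary part of the logarithm, and it always drives the real part towards zero.

Suppose $R(0)\ne0$ and put $T=1+\lambda^{-1}\ln(1/|R(0)|)$. Eq.~(\ref{stab}) with $s=0$ gives $|R(t)|\ge1/C$ for $t\ge T$. Use it again with $s=(T+t)/2$ and $W_0(s)=R(s)$, and note that $\frac d{dt}\arg R={\rm Im}\,u$. We obtain a phase $\Psi$ such that
\begin{equation}\label{conv}
|H(t)-\Omega e^{i\Psi}|\le Ce^{-\gamma(t-T)}\qquad(t\ge T),\qquad\gamma=\min(\Delta,\lambda).
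\end{equation}
The field $KR_a$ satisfies the same bound, with $a$ in place of $R(0)$.

\medskip\noindent\emph{The comparison of two fields.}
A single trajectory can depend on the field exponentially strongly, but the populations cannot. The phase $\Phi_t$ increases with $\omega$. If $|H-H'|\le\delta$ on $[0,t]$, the comparison principle for Eq.~(\ref{flow}) gives
\begin{equation}\label{sand}
\Phi_t(\phi,\omega-\delta;H')\le\Phi_t(\phi,\omega;H)\le\Phi_t(\phi,\omega+\delta;H').
\end{equation}
Since $|\Phi_t-\phi-\omega t|\le Kt$ and $g'$ is integrable, a shift of the integration variable gives, for every field and every $\phi$,
\begin{equation}\label{width}
\int g(\omega)\big[\Phi_t(\phi,\omega+\delta)-\Phi_t(\phi,\omega-\delta)\big]d\omega\le C\delta t .
\end{equation}
For $t\ge1$ we also have
\[
\partial_\omega\Phi_t=\int_0^t\exp\Big[-\int_s^t{\rm Re}(He^{-i\Phi})\Big]ds\ge\frac{1-e^{-K}}K .
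\]
On a unit interval of frequencies, $\Phi_t$ increases by at most $(1+2K)t$, so it makes at most $Ct$ turns. Summing over these intervals with the weight $g$, we get for any point $y$
\begin{equation}\label{anti}
{\rm Prob}\big\{{\rm dist}(\Phi_t,\,y+2\pi\mathbb Z)\le w\big\}\le Cwt .
\end{equation}
The fields $H$ and $H'$ can put an oscillator in different sections only if its two phases differ by more than $w$, or one is within $w$ of a boundary. By Eqs.~(\ref{sand})--(\ref{anti}) with $w=\sqrt\delta$,
\begin{equation}\label{comp}
{\rm Prob}\{\text{the two sections at time $t$ differ}\}\le Ct\sqrt\delta\qquad(t\ge1).
\end{equation}

\medskip\noindent\emph{The barriers.}
We can now say which oscillators go to which cluster.

\medskip\noindent\textbf{Result 1.}
\emph{Let the field satisfy Eq.~(\ref{conv}) with $T\ge1$. This includes every continuum solution with $R(0)\ne0$. For each $|\omega|<\Omega$ exactly one trajectory, the barrier, tends to $\Psi+\pi-\alpha$. Write its initial value as $c(\omega)+\pi$. An oscillator with $|\phi(0)-c(\omega)-2\pi k|<\pi$ locks at $\Psi+\alpha+2\pi k$. For every $\mu$ and $t\ge1$,}
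\begin{equation}\label{P}
|Q_k(t)-P_k|\le C\,\frac{T+\ln t}t,\qquad
P_k=\frac1m+\int_{-\Omega}^{\Omega}g(\omega)\,U\big(c(\omega)+2\pi k\big)\,d\omega .
\end{equation}

To prove this, take $\Psi=0$ and choose $\epsilon\in(0,\pi/2)$ with $\Omega\cos\epsilon>|\omega|$. For large $t$ the velocity is negative on $[\frac\pi2-\epsilon,\frac\pi2+\epsilon]$ and positive on the translate of this interval by $\pi$. Its $\phi$-derivative is uniformly positive on $I=[\frac\pi2+\epsilon,\frac{3\pi}2-\epsilon]$ and uniformly negative on $I-\pi$. Hence $I$ is invariant and contracted backward in time, and exactly one trajectory stays in it. The same holds for small intervals around $\pi-\alpha$, so this trajectory tends to $\pi-\alpha$. Apart from its translates by $2\pi\mathbb Z$, every trajectory enters $I-\pi$ modulo $2\pi$ and tends to $\alpha$ modulo $2\pi$. Trajectories with the same frequency do not cross, which gives the stated basins.

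The function $c$ is strictly decreasing. Otherwise the barrier of a larger frequency would stay above that of a smaller one, although its limit is lower. So the oscillators lying on barriers have measure zero. By dominated convergence, the locked part of $Q_k$ tends to $\int_{-\Omega}^\Omega g\,[1/m+U(c+2\pi k)]\,d\omega$.

It remains to treat the drifting oscillators and the rate. Put $t_1=T+1+4\gamma^{-1}\ln t$. We may assume $t\ge2t_1$, since the bound is trivial otherwise. Change $H$ by $O(t^{-4})$ so that it equals $\Omega$ from time $t_1$ on. By Eq.~(\ref{comp}), this changes the populations at times in $[t,2t]$ by $O(1/t)$. Consider such a time $t_1+s$, so that $s\ge t/2$, and fix the initial phase.

Let $0\le\omega<\Omega$. An oscillator is outside its final section only if $y=\phi-(\pi-\alpha)$ lies in $(0,\alpha]$ modulo $2\pi$. In this range,
\[
\dot y=2\Omega\cos(\alpha-y/2)\sin(y/2)\ge2\Omega y^2/\pi^2 .
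\]
So $y\le C/s$ at time $t_1$. The function $\Phi_{t_1}+\alpha$ has $\omega$-derivative at least $1/\Omega$, and it increases by at most $Ct_1$ across the band. These frequencies therefore have measure $O(t_1/s)$.

Let $\omega>\Omega$, and introduce the angle variable
\[
\chi_\omega(\phi)=\pi+\int_\pi^\phi\frac{\nu\,d\phi'}{\omega-\Omega\sin\phi'},\qquad\nu=\sqrt{\omega^2-\Omega^2}.
\]
It fixes the boundaries of all the sections. Along a trajectory it equals $\chi=\nu s+B(\omega)$, where $B=\chi_\omega(\Phi_{t_1})$. Differentiation under the integral gives $\partial_\phi\chi_\omega\le2\omega/\nu$ and $|\partial_\omega\chi_\omega|\le6\pi\omega/\nu^2$. For the latter bound, note that $\partial_\omega\chi_\omega$ is $2\pi$-periodic in $\phi$. Let $G=1_{S_k}-1/m$, and let $G_1$ be a bounded primitive of $G$. Since $d\nu/d\omega=\omega/\nu$,
\[
s\int_\Omega^\infty g\,G(\chi)\,d\omega=\int_\Omega^\infty\frac{g\nu}\omega\Big[\frac d{d\omega}G_1(\chi)-G(\chi)B'\Big]d\omega .
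\]
The first term is bounded, because $g\nu/\omega$ has bounded variation. The second is at most $\int g\,(2\partial_\omega\Phi_{t_1}+6\pi/\nu)\,d\omega\le Ct_1$, by Eq.~(\ref{width}). Negative frequencies are treated by reflection in both cases.

Thus, for the original field, the drifting oscillators share the sections equally up to $O(t_1/t)$. The locked part of $Q_k$ changes by $O(t_1/t)$ between $t$ and $2t$. Summing over the times $t,2t,4t,\dots$ completes the proof. $\square$

\medskip\noindent\emph{The closed form of the barriers.}
The barriers can be found explicitly for the whole family of time-dependent fields $KR_a$.

\medskip\noindent\textbf{Result 2.}
\emph{Let $H=KR_a$ with $a=|a|e^{i\Psi}$, and put $x=p|a|$ and $\sigma=\frac p2e^{-i\alpha}$. Then}
\begin{equation}\label{closed}
c(\omega)=\Psi-\alpha+\frac\omega\lambda\ln x-2\arg{}_2F_1\big(\sigma,\sigma+\tfrac12;\,1+p\cos\alpha;\,1-x^2\big).
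\end{equation}
\emph{The hypergeometric function does not vanish, and its argument is continued from the value $0$ at $x=1$.}

\medskip
We denote by $P_k[a]$ the populations (\ref{P}) computed with Eq.~(\ref{closed}). If the symmetric part of $\mu$ is a Poisson kernel with mean $a\neq0$, then $R=R_a$. In that case $P_k[a]$ are the exact final populations, whatever the asymmetric part may be.

For the proof take $\Psi=0$, and let $x=pR_a(t)$ vary with time. Then $H=\Omega x$ and $\dot x=\lambda x(1-x^2)$. The case $x\equiv1$ is immediate. Otherwise, the substitution $z=2\dot v/(\Omega xv)$ turns Eq.~(\ref{ric}) into
\[
\ddot v=(i\omega+\dot x/x)\,\dot v+\tfrac14\Omega^2x^2v .
\]
Put $Y=1-x^2$ and $\vartheta=Y\,d/dY$, so that $d/dt=-2\lambda(1-Y)\vartheta$. The equation becomes
\begin{equation}\label{hyp}
\Big(\vartheta^2+\frac{i\omega}{2\lambda}\vartheta-\frac{p^2}4\Big)v=Y\vartheta\big(\vartheta+\tfrac12\big)v ,
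\end{equation}
which is of hypergeometric type. Its left side is $(\vartheta-\sigma)(\vartheta+\bar\sigma)v$. One solution is therefore
\[
v=|Y|^\sigma F,\qquad F={}_2F_1(\sigma,\sigma+\tfrac12;1+\sigma+\bar\sigma;Y).
\]
Termwise differentiation and Euler's transformation \cite{dlmf},
\[
{}_2F_1(b_1,b_2;b_3;Y)=(1-Y)^{b_3-b_1-b_2}\,{}_2F_1(b_3-b_1,b_3-b_2;b_3;Y),
\]
give
\[
\vartheta v=\sigma|Y|^\sigma\,{}_2F_1(\sigma+1,\sigma+\tfrac12;1+\sigma+\bar\sigma;Y)
=\sigma|Y|^\sigma x^{-1+i\omega/\lambda}\,\bar F .
\]
A zero of $F$ at $Y<1$ would be a zero of both $v$ and $\vartheta v$, which is impossible. Hence
\[
z=-\frac{2x}p\,\frac{\vartheta v}v=-e^{-i\alpha}x^{i\omega/\lambda}\,\frac{\bar F}F .
\]
This solution has modulus one and tends to $e^{i(\pi-\alpha)}$. So it is the barrier, and Eq.~(\ref{closed}) follows. $\square$

Eq.~(\ref{hyp}) holds for every real $\omega$. Thus all the other trajectories, locked or drifting, are also ratios of hypergeometric functions.

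\medskip\noindent\emph{The populations near incoherence.}
When $|a|$ is small, the oscillators rotate almost freely for the long time $T_a=\lambda^{-1}\ln(1/p|a|)$. Free rotation damps the mode $e^{i\theta}$ by the factor $e^{-\Delta T_a/m}$, which is a power of $|a|$. The final populations remember much more than this suggests.

\medskip\noindent\textbf{Result 3.}
\emph{As $a\to0$, uniformly in $\mu$ and $\Psi$,}
\begin{equation}\label{log}
P_k[a]=\frac1m+\frac{\Delta}{\pi(K-\Delta)^2\,T_a}\int_{-\Theta}^{\Theta}U(\Psi+2\pi k+y)\,dy+O(T_a^{-3/2}),
\end{equation}
\emph{where, with the principal branch of $\ln\Gamma$,}
\begin{equation}\label{Theta}
\Theta=\Omega T_a+2p\ln2+\frac\pi2+2\,{\rm Im}\big[\ln\Gamma(\tfrac12+ip)-\ln\Gamma(1+ip)\big].
\end{equation}
\emph{Moreover, for any $\mu$ with $R(0)\ne0$ small, the continuum populations $P_k$ obey Eq.~(\ref{log}) for some $a$ with $|\ln(a/R(0))|\le C$.}

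\medskip
To see this, write Eq.~(\ref{closed}) as $c=\Psi-\omega T_a+\beta$, where $\beta=-\alpha-2\arg F$. The coefficients of the series $F$ are $O(n^{-3/2})$ for real $\alpha\in[-\frac\pi2,\frac\pi2]$, and $O(n^{-5/4})$ in a complex neighborhood of this interval. So $F$ and its $\alpha$-derivatives are continuous for $0\le Y\le1$, and $F=F|_{Y=1}+O(x)$ for real $\alpha$. Gauss's summation formula and the duplication formula \cite{dlmf} give
\[
F|_{Y=1}=\frac{2^{pe^{i\alpha}}\,\Gamma(1+p\cos\alpha)\,\Gamma(\frac12+ip\sin\alpha)}{\sqrt\pi\ \Gamma(1+pe^{i\alpha})}\ne0 .
\]
Hence $\beta$ and its first two $\alpha$-derivatives are bounded uniformly in $x\le1$. At $\alpha=0$ the function $F$ is positive, which fixes the branch of its argument. At the edges of the band we find $c(\pm\Omega)=\Psi\mp\Theta+O(x)$.

Absorb $2\pi k$ into $\Psi$, and let $V$ be the primitive of $U$ with zero mean. Then
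\[
T_aU(c)=-\frac d{d\omega}V(c)+U(c)\frac{d\beta}{d\omega}.
\]
Integration by parts gives
\begin{equation}\label{parts}
T_a\Big(P_k[a]-\frac1m\Big)=g(\Omega)\big[V(c(-\Omega))-V(c(\Omega))\big]
+\int_{-\pi/2}^{\pi/2}\big[\Omega g'\cos\alpha\;V(c)+g\beta_\alpha U(c)\big]d\alpha .
\end{equation}
Both terms of the last integral have the form $\int q\,G(c)\,d\alpha$. Here $q$ and $q_\alpha$ are bounded, and $G$ is bounded with a bounded primitive. The range $|\alpha|>\frac\pi2-T_a^{-1/2}$ contributes $O(T_a^{-1/2})$. In the remaining range,
\[
|c_\alpha|\ge\tfrac12\Omega T_a\cos\alpha,\qquad|(q/c_\alpha)_\alpha|\le\frac C{T_a\cos^2\alpha}.
\]
One more integration by parts bounds this range by $O(T_a^{-1/2})$ as well. Since $g(\Omega)=\Delta/[\pi(K-\Delta)^2]$, Eq.~(\ref{log}) follows. The leading term comes entirely from the two edges of the locked band.

For the last statement, put $\varepsilon=|R(0)|$ and $s=(2\lambda)^{-1}\ln(1/\varepsilon)$. Choose $a$ so that $R_a(s)=R(s)$. By Eq.~(\ref{stab}), $|\ln(a/R(0))|\le C$. Before time $s$, both $R$ and $R_a$ are $O(\varepsilon^{1/2})$. After it, Eq.~(\ref{stab}) gives $|\ln(R/R_a)|\le C\varepsilon^{\Delta/\lambda}$. So the two fields, and their limiting phases, differ by at most $\delta=C(\varepsilon^{1/2}+\varepsilon^{\Delta/\lambda})$. Eqs.~(\ref{anti})--(\ref{P}) at $t=\delta^{-1/4}$ now give
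\[
|P_k-P_k[a]|\le C\delta^{1/4}\ln(1/\varepsilon),
\]
which is smaller than the error in Eq.~(\ref{log}). $\square$

\medskip\noindent\emph{The system of $N$ oscillators.}
If the symmetric part of $\mu$ is uniform, the continuum limit has $R\equiv0$ and never synchronizes. A finite system is started by its own fluctuations. They enter the populations through the single number
\begin{equation}\label{seed}
a_N=\frac K{2N}\sum_{j=1}^N\frac{e^{i\phi_j(0)}}{\lambda-i\omega_j}.
\end{equation}

\medskip\noindent\textbf{Result 4.}
\emph{Let $t_N=N^{\Delta/(32K)}$. With probability tending to one as $N\to\infty$, the following bounds hold for all $1\le t\le t_N$.}

\emph{(a) If $R(0)=\int e^{i\phi}d\mu\ne0$, then $|Q_k(t)-P_k|\le C(\ln N)/t$. Here $P_k$ and $\Psi$ are those of the continuum solution, and $C$ may depend on $\mu$.}

\emph{(b) If the symmetric part of $\mu$ is uniform, then $|Q_k(t)-P_k[a_N]|\le C(\ln N)/t$, with $\Psi=\arg a_N\in(-\pi,\pi]$.}

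\emph{In case (b), for $\ln^3N\le t\le t_N$,}
\begin{equation}\label{logN}
Q_k(t)=\frac1m+\frac1{\ln N}\left[\frac{2\lambda\Delta}{\pi(K-\Delta)^2}\int_{-\Theta}^{\Theta}U(\Psi+2\pi k+y)\,dy+o(1)\right]
\end{equation}
\emph{in probability. Here $\Theta$ is given by Eq.~(\ref{Theta}) with $\Omega T_a=p\ln N-2p\ln(p^2|\xi_N|)$, and $\xi_N=\sqrt N\,a_N/p$ tends in distribution to a standard complex Gaussian. If $U\ne0$ almost everywhere, then $|Q_k-1/m|$ is of exact order $1/\ln N$ in probability.}

\medskip
The proof has four steps. Note that $t_N\le N^{1/64}$.

\emph{Step 1: the sampling error.} We claim that, with probability tending to one,
\begin{equation}\label{lln}
\Big|\big\langle e^{i\omega\tau}h(\Phi_s)\big\rangle_N-\big\langle e^{i\omega\tau}h(\Phi_s)\big\rangle\Big|\le N^{-1/4}.
\end{equation}
Here $\Phi$ is the flow in the realized field $KR_N$. The bound holds for all $s,\tau\in[0,t_N]$ and all $2\pi m$-periodic $h$ with $|h|\le1$ and Lipschitz constant at most $2$. Since the field depends on the sample, we prove it for a whole class of fields at once.

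With probability tending to one, no $|\omega_j|$ exceeds $N^2$. Also $\langle\min(|\omega|,N^2)\rangle=O(\ln N)$. By Markov's inequality we may assume $\langle|\omega|\rangle_N\le\ln^2N$, and then $KR_N$ has Lipschitz constant at most $2K\ln^2N$.

Let $\delta=N^{-1/3}$. Choose $\delta$-nets, in the supremum norm, for such fields on $[0,t_N]$, for the functions $h$, and for $s,\tau$. The logarithm of the total number of choices is $O(t_N\ln^2N/\delta)\le N^{3/8}$. To each choice, with field $H'$, attach the bounded functions
\[
e^{i\omega\tau}h(\Phi_s),\qquad
E=\min\{1,\ \Phi_s(\phi,\omega+\delta;H')-\Phi_s(\phi,\omega-\delta;H')\}.
\]
By Hoeffding's inequality \cite{hoef}, the sample mean of each deviates from its mean by more than $N^{-3/10}$ with probability at most $4\exp(-N^{2/5}/4)$. So, with probability tending to one, none of them does.

By Eq.~(\ref{sand}), passing from arbitrary data to the nearest choice changes $e^{i\omega\tau}h(\Phi_s)$ by at most $C[E+\delta+\min(1,\delta|\omega|)]$. By Eq.~(\ref{width}), both averages of this quantity are $O(N^{-3/10})$. This proves Eq.~(\ref{lln}).

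Now approximate $1_{S_k}$ from above and below by functions of slope $N^{1/8}$, and use Eq.~(\ref{anti}). For every $\Psi$, the population $Q_k(t)$ is then within $CtN^{-1/8}$ of the continuum population in the field $KR_N$. By Eqs.~(\ref{comp}) and (\ref{P}), statements (a) and (b) follow once we show
\begin{equation}\label{goal}
\sup_{t\le t_N}|R_N-R_*|\le CN^{-\Delta/(8K)}=Ct_N^{-4}.
\end{equation}
Here $R_*=R$ in case (a), and $R_*=R_{a_N}$ in case (b).

Put $Z=\langle e^{i\Phi_t}\rangle$ in the field $KR_N$, and $\eta=R_N-Z$. Then $|\eta|\le N^{-1/4}$. By Eq.~(\ref{Z}), $Z$ solves Eq.~(\ref{logi}) with
\begin{equation}\label{uN}
|u|\le\tfrac K2|D|+KN^{-1/4}/|Z| .
\end{equation}

\emph{Step 2: case (a).} Gronwall's inequality for Eq.~(\ref{flow}) gives
\[
|R_N-R|(t)\le N^{-1/4}+K\int_0^te^{K(t-s)}|R_N-R|(s)\,ds .
\]
Hence $|R_N-R|\le N^{-1/4}e^{2Kt}\le N^{-1/8}$ up to the time $t_1=(\ln N)/(16K)$. After $t_1$, apply Eq.~(\ref{stab}) to both $Z$ and $R$, with $W_0(t_1)=R(t_1)$. The modulus of $W_0$ is bounded below. As long as $|Z|\ge|W_0|/2$, both logarithms are
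\[
O\big(N^{-1/8}+e^{-2\Delta t_1}+N^{-1/4}t_N\big)=O\big(N^{-\Delta/(8K)}\big).
\]
By continuity this condition holds up to $t_N$, and Eq.~(\ref{goal}) follows.

\emph{Step 3: case (b).} Now $D=0$ and $Z(0)=0$, and
\begin{equation}\label{ZN}
\dot Z=\lambda Z-\tfrac K2|Z|^2Z+\tfrac K2(\eta-\bar\eta Z^2).
\end{equation}
Put $\eta_0(t)=\langle e^{i(\phi+\omega t)}\rangle_N$. Its mean square is $1/N$, and $a_N=\frac K2\int_0^\infty e^{-\lambda s}\eta_0\,ds$. The terms $X=\frac K2e^{i\phi}/(\lambda-i\omega)$ of $a_N$ satisfy
\[
\langle X\rangle=\langle X^2\rangle=0,\qquad\langle|X|^2\rangle=\frac{K^2}{4\lambda(\lambda+\Delta)}=p^2 .
\]
So the central limit theorem gives the limit of $\xi_N$.

Let $\varepsilon=N^{-1/2}\ln N$, and now define $t_1$ by $e^{\lambda t_1}=N^{3/8}$. By Markov's inequality and the limit just found, with probability tending to one,
\[
\int_0^\infty e^{-\lambda s}|\eta_0|\,ds\le\varepsilon,\qquad
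\int_{t_1}^\infty e^{-\lambda s}|\eta_0|\,ds\le N^{-3/4},\qquad
|a_N|\ge\frac{N^{-1/2}}{\ln N}.
\]
Eq.~(\ref{ric}) has the integral form
\[
z(t)=e^{i\omega t}z(0)+\frac K2\int_0^te^{i\omega(t-s)}\big[R_N(s)-\bar R_N(s)z(s)^2\big]ds .
\]
Subtract its two averages and use Eq.~(\ref{lln}). This gives
\begin{equation}\label{eta}
|\eta-\eta_0|(t)\le KN^{-1/4}\int_0^t|R_N|\,ds .
\end{equation}
Suppose that $|Z(s)|\le K\varepsilon e^{\lambda s}$ for $s\le t\le t_1$. Insert Eq.~(\ref{eta}) into $|R_N|\le|Z|+|\eta|$ and integrate. Since $t_1N^{-1/4}\to0$, we get $\int_0^t|R_N|\le C\varepsilon e^{\lambda t}$. Eqs.~(\ref{ZN}) and (\ref{eta}) then give
\[
\Big|e^{-\lambda t}Z(t)-\frac K2\int_0^te^{-\lambda s}\eta_0\,ds\Big|
\le C\big(\varepsilon^3e^{2\lambda t}+N^{-1/4}\varepsilon t+N^{-1/4}\varepsilon^2e^{\lambda t}\big)\le CN^{-3/4}\ln^3N .
\]
The right side is $o(\varepsilon)$, so the supposed bound on $Z$ persists up to $t_1$. It follows that $Z$ and $R_{a_N}$ are both $O(N^{-1/8}\ln N)$ on $[0,t_1]$, and that
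\[
Z(t_1)/R_{a_N}(t_1)=1+O(N^{-1/4}\ln^4N).
\]
After $t_1$ we use $1/|R_{a_N}|\le e^{-\lambda t}/|a_N|+p$. As long as $|Z|\ge|R_{a_N}|/2$, Eq.~(\ref{uN}) gives
\[
\int_{t_1}^t|u|\le CN^{-1/4}(N^{1/8}\ln N+t_N).
\]
By Eq.~(\ref{stab}) and continuity, $|\ln(Z/R_{a_N})|\le CN^{-1/8}\ln N$ up to $t_N$. This proves Eq.~(\ref{goal}), because $\Delta/(8K)<1/16$.

\emph{Step 4: the logarithmic law.} We have $T_{a_N}=(\ln N)/(2\lambda)+O(1)$ in probability. So Eq.~(\ref{logN}) follows from statement (b) and Result 3. The integral in it equals $V(\Psi+2\pi k+\Theta)-V(\Psi+2\pi k-\Theta)$. Along any subsequence on which $p\ln N$ converges modulo $2\pi m$, the pair $(\Psi+\Theta,\Psi-\Theta)$ has an absolutely continuous limit law modulo $2\pi m$. If $U\ne0$ almost everywhere, every level set of $V$ has measure zero. Every such limit of the integral is then nonzero almost surely, which proves the last assertion. $\square$

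As an example, take $m=2$ and the initial density $(1+b\cos\theta)/2\pi$. Then $U(y)=(b/\pi)\cos(y/2)$, and
\[
Q_0-\frac12=\frac{8b\lambda\Delta\,\cos(\Psi/2)\sin(\Theta/2)+o(1)}{\pi^2(K-\Delta)^2\ln N}.
\]

\medskip\noindent\emph{The initial phases on an arc.}
Finally, let $\theta(0)$ be uniform on $(0,A)$, the case studied in Ref.~\cite{tian}. Write $mA=2\pi(n-1)+\ell$, with $1\le n\le m$ and $0<\ell\le2\pi$. For $\ell<2\pi$ we define
\[
\rho=\frac{2\sin(\ell/2)}{mA},\qquad d=\min\Big(\frac\pi2,\ \pi-\frac\ell2\Big),
\]
and
\[
q_0=q_{n-1}=\frac{\pi+\ell/2}{mA},\qquad q_k=\frac{2\pi}{mA}\quad(0<k<n-1),\qquad q_k=0\quad(n\le k<m).
\]
For $n=1$ we take $q_0=1$ instead.

\medskip\noindent\textbf{Result 5.}
\emph{(a) If $\ell<2\pi$ and $K\ge3\Delta$, then $\Psi=\ell/2$ and}
\begin{equation}\label{arc}
|P_k-q_k|\le\frac{2e}{\pi\rho\sin d}\,\frac\Delta K,\qquad P_k\ge\frac2{\pi m}\arctan\frac\Delta K .
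\end{equation}
\emph{So at strong coupling there are $n$ main clusters, and every other section receives a fraction of exact order $\Delta/K$.}

\emph{(b) If $\ell=2\pi$ and $n<m$, then for every fixed $K>K_c$ all the $m$ populations tend to $1/m$ as $N\to\infty$, at the times $\ln^3N\le t\le t_N$. The deviation is of exact order $1/\ln N$.}

\medskip
In case (b) the symmetric part is uniform. The function $U$ is piecewise linear, and on its flat pieces it equals $1/n-1/m$ or $-1/m$. So $U\ne0$ almost everywhere, and Result 4 applies.

In case (a), $R(0)=\rho e^{i\ell/2}$. The reflection $(\phi,\omega)\to(mA-\phi,-\omega)$ is a symmetry, and $R$ never vanishes. Hence $\arg R=\ell/2$ at all times. It follows that $q_k=\mu(S_k)$, and that $c(\omega)-\Psi$ is odd in $\omega$.

Put $r=|R|$. Eq.~(\ref{Z}) and $|\langle e^{2i\Phi_t}\rangle|\le1$ give $\dot r\ge-\Delta r$, so $r\ge\rho/e$ for $t\le1/\Delta$. At later times,
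\[
\dot r/r\ge\lambda-\tfrac K2(r^2+e^{-2}),
\]
which is positive when $r\le1/e$ and $K\ge3\Delta$. Thus $r\ge\rho/e$ at all times.

Let $|\omega|<\omega_*=(K\rho/e)\sin d$. The interval $\Psi+\pi+[-d,d]$ is then invariant backward in time, and it contains the limit of the barrier in its interior. So $|c(\omega)-\Psi|\le d$. The function $U(\Psi+2\pi k+y)$ is affine for $|y|\le d$, because the ends of its window do not cross the ends of the arc. By oddness, these frequencies are shared among the sections exactly in the proportions $q_k$. The other frequencies have weight at most $2\Delta/(\pi\omega_*)$, which gives the first bound in Eq.~(\ref{arc}). The second bound follows from the equal shares of the drifting oscillators. $\square$

For $m=6$, Ref.~\cite{tian} displays the arcs $A=28\pi/30$ and $A=31\pi/30$. Their populations at strong coupling are $(9,10,9)/28$ and $(11,20,20,11)/62$. The value $A=\pi$ lies between them and belongs to case (b), where all six clusters become equal. By Result 3, the continuum populations at fixed $K$ also tend to $1/6$ as $A\to\pi$. This is the precise form of the sensitivity of CS to the arc.

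\section{Conclusion and discussion}

The transformation to KM was used for CS in Refs.~\cite{niyo,skar,tian}. Delabays \cite{dela} proved the dynamical equivalence of the two models and noted that it loses the clustering pattern. The symmetric part is governed by the theory of Ott and Antonsen \cite{oa,oa2}. The attraction to their manifold, and the transients outside it, are treated in Refs.~\cite{diet,engel,cest}, and our derivation of Eq.~(\ref{Z}) follows these ideas. The picture of barriers, and the rule of $n$ clusters with a small leakage, were proposed in Ref.~\cite{tian} on heuristic and numerical grounds. The special sensitivity at $A=2\pi n/m$ was observed in Ref.~\cite{tian2}.

The closest analytical work is that of Skardal, Ott and Restrepo \cite{skar}. They obtained the characteristics and the basins when the order parameter is stationary, which is the case $x=1$ of Eq.~(\ref{closed}). For a growing order parameter they solved the continuity equation numerically. Gong and Pikovsky \cite{gong} identified the basin boundaries of identical oscillators with unstable trajectories, whose initial positions they had to find by numerical integration. For identical oscillators with a nonlinear second harmonic coupling, the cluster asymmetry was found to scale as $N^{-1/2}$ \cite{koma,gong}.

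The present work solves the transient that selects the clusters. Eq.~(\ref{closed}) gives the barriers for every Poisson initial value of the order parameter, every $m$ and every $K>K_c$. Together with Eq.~(\ref{seed}), it predicts the populations of a finite incoherent sample from its initial data. The resulting imbalance is of order $1/\ln N$ whenever $U\ne0$ almost everywhere, so it eventually exceeds every negative power of $N$. Several of the tools are classical. The reduction of a two-level equation to hypergeometric form goes back to Rosen and Zener \cite{rosen,hioe}. The random effective initial value is familiar from the decay of unstable states \cite{suzu}, and Step 1 is a bracketing argument from the theory of empirical processes \cite{vaart}.

The results assume Lorentzian frequencies that are independent of the initial phases. For a general symmetric part far from incoherence, Result 1 characterizes the barriers but does not give them in closed form. The statements for finite $N$ cover times up to a power of $N$. Eq.~(\ref{logN}) is asymptotic, and at moderate $N$ the full expression $P_k[a_N]$ retains terms that it omits. Other frequency distributions and longer times remain to be studied.

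\begin{thebibliography}{99}
\bibitem{kura} Kuramoto Y., Chemical Oscillations, Waves, and Turbulence (Springer, Berlin, 1984).
\bibitem{aceb} Acebr\'on J. A., Bonilla L. L., P\'erez Vicente C. J., Ritort F. and Spigler R., Rev. Mod. Phys. 77 (2005) 137.
\bibitem{kiss} Kiss I. Z., Zhai Y. and Hudson J. L., Phys. Rev. Lett. 94 (2005) 248301.
\bibitem{niyo} Niyogi R. K. and English L. Q., Phys. Rev. E 80 (2009) 066213.
\bibitem{tian} Tian G., Hu S. and Zhong S., arXiv:1511.01351 (2015).
\bibitem{skar} Skardal P. S., Ott E. and Restrepo J. G., Phys. Rev. E 84 (2011) 036208.
\bibitem{oa} Ott E. and Antonsen T. M., Chaos 18 (2008) 037113.
\bibitem{oa2} Ott E. and Antonsen T. M., Chaos 19 (2009) 023117.
\bibitem{engel} Engelbrecht J. R. and Mirollo R., Phys. Rev. Research 2 (2020) 023057.
\bibitem{cest} Cestnik R. and Pikovsky A., Chaos 32 (2022) 113126.
\bibitem{dlmf} NIST Digital Library of Mathematical Functions, Eqs.~15.8.1, 15.4.20 and 5.5.5.
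\bibitem{hoef} Hoeffding W., J. Amer. Statist. Assoc. 58 (1963) 13.
\bibitem{dela} Delabays R., Chaos 29 (2019) 113129.
\bibitem{diet} Dietert H. and Fernandez B., Proc. R. Soc. A 474 (2018) 20180467.
\bibitem{tian2} Tian G. and Hu S., arXiv:1505.03316 (2015).
\bibitem{gong} Gong C. C. and Pikovsky A., Phys. Rev. E 100 (2019) 062210.
\bibitem{koma} Komarov M. and Pikovsky A., Phys. Rev. E 92 (2015) 020901(R).
\bibitem{rosen} Rosen N. and Zener C., Phys. Rev. 40 (1932) 502.
\bibitem{hioe} Hioe F. T. and Carroll C. E., Phys. Rev. A 32 (1985) 1541.
\bibitem{suzu} Suzuki M., J. Stat. Phys. 16 (1977) 11.
\bibitem{vaart} van der Vaart A. W. and Wellner J. A., Weak Convergence and Empirical Processes (Springer, New York, 1996).
\end{thebibliography}
\end{document}
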